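\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand*{\dd}{\mathop{}\!\mathrm{d}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\ox}{\overline{x}}
\newcommand*{\BMO}{\mathrm{BMO}_{p_s}}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[Removability for Lipschitz fractional caloric functions]{A short proof of the removability criterion for Lipschitz fractional caloric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1/2<s\leq 1$. A compact set is removable for regular $(1,\frac1{2s})$-Lipschitz solutions of the $s$-fractional heat equation exactly when its Lipschitz $s$-caloric capacity vanishes. This is due to Mateu, Prat and Tolsa for $s=1$ and to Hern\'andez for $s<1$. We give a short elementary proof that covers both cases. It uses no parabolic singular integrals, no H\"older estimate in time, no growth estimate for distributions and no pointwise decay estimate for the fundamental solution.

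\bigskip
\noindent\textbf{AMS 2020 Mathematics Subject Classification:} 35B60 (primary); 35R11, 42B35 (secondary).

\medskip
\noindent\textbf{Keywords:} Fractional heat equation, removable sets, capacity, parabolic BMO.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

\noindent
Mateu, Prat and Tolsa showed in \cite[Theorem 5.3]{MPrT} that the removable sets for regular Lipschitz solutions of the heat equation are the null sets of a capacity. The main theorem of Hern\'andez's article \cite{He} extends this to the fractional heat equation. The purpose of this note is to give a much shorter proof of that theorem.

We first fix the setting, which is that of \cite{He}. Points of $\R^{n+1}=\R^n\times\R$ are written $\ox=(x,t)$. Throughout,
\[
s\in(1/2,1],\qquad \alpha:=\frac{1}{2s}\in[1/2,1),\qquad \Theta^s:=(-\Delta)^s+\partial_t .
\]
The operator $(-\Delta)^s$ acts on the variable $x$ and has symbol $|\xi|^{2s}$. For $s<1$,
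\[
(-\Delta)^sf(x,t)=c_{n,s}\,\mathrm{p.v.}\!\int_{\R^n}\frac{f(x,t)-f(y,t)}{|x-y|^{n+2s}}\dd y .
\]
Let $p$ be the function on $\R^n$ with Fourier transform $e^{-|\xi|^{2s}}$. The fundamental solution of $\Theta^s$ is $P_s(x,t):=p_t(x)$, where
\[
p_t(x):=t^{-n\alpha}p(t^{-\alpha}x)\quad\text{if } t>0,\qquad p_t:=0\quad\text{if } t\leq 0 .
\]

An \emph{$s$-parabolic cube} $Q$ of side $\ell(Q)$ is the product of an axis-parallel cube in $\R^n$ of side $\ell(Q)$ and a time interval of length $\ell(Q)^{2s}$. All cubes below are of this kind, and $\lambda Q$ is the cube of side $\lambda\ell(Q)$ with the same center as $Q$. Writing $b_Q$ for the mean of $b$ over $Q$, we say that $b\in\BMO$ if
\[
\|b\|_{\ast,p_s}:=\sup_Q\frac1{|Q|}\int_Q|b-b_Q|<\infty .
\]
We abbreviate the fractional time derivative as
\begin{equation}\label{eq:D}
Df(x,t):=\partial_t^{\frac1{2s}}f(x,t)=\int_\R\frac{f(x,\tau)-f(x,t)}{|\tau-t|^{1+\alpha}}\dd\tau .
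\end{equation}
A function $f:\R^{n+1}\to\R$ is \emph{regular $(1,\frac1{2s})$-Lipschitz}, or just \emph{regular}, if
\begin{equation}\label{eq:reg}
\|\nabla_xf\|_\infty<\infty,\qquad \|Df\|_{\ast,p_s}<\infty .
\end{equation}
The capacity $\Gamma_{\Theta^s}$ and the notion of removability that correspond to this class are recalled at the end of \S\ref{sec2}. We shall prove the following result, which is \cite[Theorem 4.1]{He}.

\begin{thm*}
For every $s\in(1/2,1]$ and every compact $E\subset\R^{n+1}$,
\[
E\text{ is removable for Lipschitz $s$-caloric functions}\iff\Gamma_{\Theta^s}(E)=0 .
\]
\end{thm*}

The difficulty lies in localizing singularities. Given a regular $f$ and a test function $\varphi$, one has to show that $P_s\ast(\varphi\,\Theta^sf)$ is regular. In \cite[\S3]{MPrT} and \cite[\S3]{He} this is done with scale-invariant bounds. The argument of \cite{He} first proves that $f$ is $\alpha$-H\"older in time, by adapting the Fourier multiplier analysis of Hofmann and Lewis \cite{HoL}. It then combines this with the kernel and growth estimates of \cite{HeMPr} in six lemmas. To reach the $\BMO$ bound, it localizes the potential a second time around each cube on which the oscillation is measured. We know of no other proof. The theorem is quoted in \cite{He2}, and the recent short arguments of \cite{MaPr} concern the capacities associated with bounded solutions.

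Our starting point is that the theorem only requires the two seminorms of the localized potential to be \emph{finite}. We keep the Vitushkin-type decomposition used in \cite{MPrT,He},
\begin{equation}\label{eq:dec}
P_s\ast(\varphi\,\Theta^sf)=\varphi f-P_s\ast g,
\end{equation}
where $g$ collects the lower order terms in the product rule. From it we obtain
\[
D\big(P_s\ast(\varphi\,\Theta^sf)\big)=\varphi\,Df+\text{a bounded function}.
\]
Multiplication by a test function preserves $\BMO$, so neither a second localization nor a growth estimate is needed. Moreover, this identity does not rely on the H\"older continuity of $f$. Local boundedness is enough, and it follows from a one-dimensional argument.

In \S\ref{sec2} we show that $f$ is locally bounded and that $\varphi f$ is regular. In \S\ref{sec3} we treat $P_s\ast g$, using only $L^1(\R^n)$ bounds for $p_t$, and we establish \eqref{eq:dec}. The theorem is deduced in \S\ref{sec4}. We do not recover the uniform constants of \cite[Theorem 3.8]{He}, which have other applications in that article.

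Besides basic real analysis, we use the following three classical facts.
\begin{enumerate}
\item[(F1)] Duhamel's formula: $P_s\ast\Theta^s\psi=\Theta^s(P_s\ast\psi)=\psi$ for $\psi\in C_c^\infty(\R^{n+1})$. It is checked by taking the Fourier transform in $x$.
\item[(F2)] The function $p$ is a smooth, radially nonincreasing probability density. Indeed, $\widehat p$ decays rapidly, and $p$ is an average of Gaussians because $e^{-\lambda^s}$ is the Laplace transform of a probability measure on $(0,\infty)$ \cite[\S XIII.6]{Fe}.
\item[(F3)] The Riesz kernel inverts $D$ on the line. That is, there is $c_\alpha>0$ such that $\int_\R|t|^{\alpha-1}D\psi(t)\dd t=-c_\alpha\psi(0)$ for all $\psi\in C_c^\infty(\R)$ \cite[Chapter I, \S1]{La}.
\end{enumerate}

\textit{About the notation}: the implicit constant in $A\lesssim B$ may depend on $n$, $s$ and the data fixed in each argument, such as $f$, $b$, $\varphi$ or $N$. It never depends on the running variables $x,t,h,j,Q,\varepsilon$. We write $\ast_t$ for convolution in time only, and $K_N:=(-N,N)^{n+1}$. We will repeatedly use that, since $0<\alpha<1$,
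\begin{equation}\label{eq:int}
\int_\R\min\Big\{1,\frac{|h|}{a}\Big\}\frac{\dd h}{|h|^{1+\alpha}}=\frac{2\,a^{-\alpha}}{\alpha(1-\alpha)},\qquad a>0 .
\end{equation}

\section{The \texorpdfstring{$\Gamma_{\Theta^s}$}{Gamma} capacity. Cutting off regular functions}
\label{sec2}

Let us spell out the meaning of \eqref{eq:reg}. Functions are locally integrable and derivatives are taken in the sense of distributions. If $\nabla_xf\in L^\infty$ then, after changing $f$ on a null set,
\begin{equation}\label{eq:lip}
|f(x,t)-f(y,t)|\leq\|\nabla_xf\|_\infty|x-y|\qquad\text{for all }x,y,t .
\end{equation}
The convergence at infinity of the integral \eqref{eq:D} thus amounts to
\begin{equation}\label{eq:tail}
\int_\R\frac{|f(0,\tau)|}{(1+|\tau|)^{1+\alpha}}\dd\tau<\infty,
\end{equation}
which we regard as part of \eqref{eq:reg} (see Remark \ref{rem:const} for a weaker convention). For a test function $\psi$ we set
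\[
\langle Df,\psi\rangle:=\int f\,D\psi,\qquad
\langle\Theta^sf,\psi\rangle:=\int f\,\big((-\Delta)^s\psi-\partial_t\psi\big).
\]
Both integrals converge by \eqref{eq:lip} and \eqref{eq:tail}. Indeed, $D\psi$ is $O((1+|t|)^{-1-\alpha})$ and vanishes for large $|x|$, while $(-\Delta)^s\psi$ is $O((1+|x|)^{-n-2s})$, with $2s>1$, and vanishes for large $|t|$. By Fubini's theorem,
\begin{equation}\label{eq:moll}
\Theta^s(\rho\ast f)=f\ast\Theta^s\rho=\rho\ast\Theta^sf,\qquad\rho\in C_c^\infty(\R^{n+1}).
\end{equation}

The first lemma is well known. It is the easy part of the theory of pointwise multipliers of BMO, for which see \cite{J,NY}.

\begin{lem}\label{lem:bmo}
Let $b\in\BMO$ and let $K\subset\R^{n+1}$ be bounded. If $Q$ meets $K$ and $\ell(Q)\leq1$, then
\begin{equation}\label{eq:log}
\frac1{|Q|}\int_Q|b|\lesssim\log\frac2{\ell(Q)} .
\end{equation}
Moreover, $\varphi b\in\BMO$ for every $\varphi\in C_c^\infty(\R^{n+1})$.
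\end{lem}

\begin{proof}
Choose $j\geq0$ with $1\leq\ell(2^jQ)<2$. The cube $2^jQ$ has measure at least $1$ and lies in a fixed bounded set, so $|b_{2^jQ}|\lesssim1$. Each doubling of a cube changes the mean of $b$ by at most $2^{n+2s}\|b\|_{\ast,p_s}$. Hence $|b_Q|\lesssim j+1$, and \eqref{eq:log} follows.

For the second claim we need only consider cubes $Q$ that meet $\supp\varphi$. If $\ell(Q)>1$, the mean of $|\varphi b|$ over $Q$ is at most $\|\varphi b\|_{L^1}$. If $\ell(Q)\leq1$, then $|\varphi-\varphi_Q|\lesssim\ell(Q)$ on $Q$. Writing $\varphi b-\varphi_Qb_Q=(\varphi-\varphi_Q)b+\varphi_Q(b-b_Q)$, we get
\[
\frac1{|Q|}\int_Q|\varphi b-\varphi_Qb_Q|\lesssim\ell(Q)\log\frac2{\ell(Q)}+\|b\|_{\ast,p_s}\lesssim1 .\qedhere
\]
\end{proof}

The next lemma takes the place of the H\"older estimate \cite[Theorem 2.1]{He}. Its proof uses the classical device of truncating a fundamental solution, here the one in (F3). For $s=1$ the untruncated kernel already appears in the proof of the growth estimate \cite[Lemma 3.2]{MPrT}.

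\begin{lem}\label{lem:bdd}
Every regular function is locally bounded.
\end{lem}

\begin{proof}
Let $f$ be regular and fix $N\geq1$. Put $b:=Df$ and $v:=\chi_{K_{N+2}}f\in L^1$. By Fubini's theorem,
\begin{equation}\label{eq:e}
Dv=b-e\quad\text{in }K_{N+1},\qquad\text{where }\ e(x,t):=\int_{|\tau|\geq N+2}\frac{f(x,\tau)}{|\tau-t|^{1+\alpha}}\dd\tau .
\end{equation}
The function $e$ is bounded on $K_{N+1}$, by \eqref{eq:lip} and \eqref{eq:tail}.

Split $|t|^{\alpha-1}=k(t)+m(t)$, with $m(t):=\min\{|t|^{\alpha-1},1\}$. Then $k\geq0$ is integrable and supported on $[-1,1]$. Since $m$ is bounded and Lipschitz, $r:=Dm$ is bounded by \eqref{eq:int}. For $\psi\in C_c^\infty(K_N)$, (F3) gives
\[
-c_\alpha\psi=D(k\ast_t\psi)+r\ast_t\psi,\qquad\text{with }\ k\ast_t\psi\in C_c^\infty(K_{N+1}).
\]
Integrate this against $v$. Since $k$ and $r$ are even, \eqref{eq:e} yields
\[
-c_\alpha f=k\ast_tb-k\ast_te+r\ast_tv\qquad\text{a.e.\ in }K_N .
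\]
The term $k\ast_te$ is bounded on $K_N$. So is $r\ast_tv$, because $\int|v(x,\tau)|\dd\tau\lesssim1$ by \eqref{eq:lip}.

It remains to control $k\ast_tb$, which we do on average over $x\in U:=(0,1)^n$. For $|t|<N$ and $j\geq0$, the slab $U\times[t-2^{-j},t+2^{-j}]$ is covered by cubes of side $2^{-j\alpha}$ whose measures add up to $O(2^{-j})$. By \eqref{eq:log}, the integral of $|b|$ over the slab is $O((j+1)2^{-j})$. Since $k(h)\lesssim2^{j(1-\alpha)}$ for $|h|\geq2^{-j-1}$, we obtain
\[
\int_U|f(x,t)|\dd x\lesssim1+\sum_{j\geq0}2^{j(1-\alpha)}(j+1)2^{-j}\lesssim1\qquad\text{for a.e.\ }t\in(-N,N).
\]
By \eqref{eq:lip}, this implies $f\in L^\infty(K_N)$.
\end{proof}

We can now cut off regular functions. For $s=1$, a quantitative localization of this class by other methods is given in \cite[\S2.1]{DDH}.

\begin{lem}\label{lem:cut}
If $f$ is regular and $\varphi\in C_c^\infty(\R^{n+1})$, then $\varphi f$ is regular.
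\end{lem}

\begin{proof}
By Lemma \ref{lem:bdd}, both $\varphi f$ and $\nabla_x(\varphi f)=\varphi\nabla_xf+f\nabla_x\varphi$ are bounded. Take $N\geq 1$ with $\supp\varphi\subset K_N$, and let $v,b,e$ be as in \eqref{eq:e}. Then $v$ is bounded, again by Lemma \ref{lem:bdd}, and $\varphi f=\varphi v$. We have
\[
D(\varphi v)(x,t)=\varphi(x,t)\,Dv(x,t)+\int_\R\frac{\varphi(x,\tau)-\varphi(x,t)}{|\tau-t|^{1+\alpha}}\,v(x,\tau)\dd\tau .
\]
Indeed, this is immediate from \eqref{eq:D} for a test function in place of $v$, and it passes to $v$ by duality because the kernel is antisymmetric in $(t,\tau)$. The last integral is bounded by \eqref{eq:int}. Finally, $\varphi Dv=\varphi b-\varphi e$, where $\varphi e$ is bounded and $\varphi b\in\BMO$ by Lemma \ref{lem:bmo}.
\end{proof}

We close the section with the two definitions from \cite[\S2]{He} that enter the theorem.

\begin{defn}\label{def:cap}
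Let $E\subset\R^{n+1}$ be compact. A distribution $T$ supported on $E$ is \emph{admissible} if its potential $P_s\ast T$ is regular, with
\[
\|\nabla_xP_s\ast T\|_\infty\leq1,\qquad\|D(P_s\ast T)\|_{\ast,p_s}\leq1 .
\]
The \emph{Lipschitz $s$-caloric capacity} $\Gamma_{\Theta^s}(E)$ is the supremum of $|\langle T,1\rangle|$ over all such $T$.
\end{defn}

\begin{defn}
We call $E$ \emph{removable for Lipschitz $s$-caloric functions} if, for every regular $f$ and every open $\Omega\subset\R^{n+1}$ (not necessarily containing $E$),
\[
\Theta^sf=0\ \text{ in }\Omega\setminus E\quad\Longrightarrow\quad\Theta^sf=0\ \text{ in }\Omega .
\]
\end{defn}

\section{Localization of potentials}
\label{sec3}

We turn to the second term of \eqref{eq:dec}. In \cite[Lemmas 3.2 and 3.5]{He} its derivatives are bounded by means of pointwise estimates for $\nabla_xP_s$ and $DP_s$. Integrating in space first, as is usual in semigroup theory, makes those estimates unnecessary.

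\begin{lem}\label{lem:pot}
Let $J$ be a bounded interval and let $g\in L^\infty(\R^{n+1})$ vanish outside $\R^n\times J$. Then $u:=P_s\ast g$, $\nabla_xu$ and $Du$ are bounded. In particular, $u$ is regular.
\end{lem}

\begin{proof}
Write $\|\cdot\|_1$ for the norm of $L^1(\R^n)$. By (F2) and the divergence theorem,
\[
\int_{|x|<R}|x||\nabla p|\dd x=-\int_{|x|<R}x\cdot\nabla p\dd x\leq n\int_{|x|<R}p\dd x\leq n\qquad\text{for all }R>0 .
\]
As $p$ is smooth, both $\nabla p$ and $x\cdot\nabla p$ are integrable. By scaling, for $t>0$,
\[
\|\nabla p_t\|_1=t^{-\alpha}\|\nabla p\|_1,\qquad\|\partial_tp_t\|_1=\alpha t^{-1}\|np+x\cdot\nabla p\|_1 .
\]
It follows that $\|p_{t+h}-p_t\|_1\lesssim\min\{1,|h|/|t|\}$ for all $t\neq0$ and $h\in\R$. Indeed, the left side never exceeds $2$. If $|h|<|t|/2$, it vanishes for $t<0$, and for $t>0$ we integrate the bound on $\partial_tp_t$. So \eqref{eq:int} gives
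\[
\|\nabla p_t\|_1+\int_\R\frac{\|p_{t+h}-p_t\|_1}{|h|^{1+\alpha}}\dd h\lesssim|t|^{-\alpha},\qquad t\neq0 .
\]
Now $u(\cdot,t)=\int_Jp_{t-\tau}\ast g(\cdot,\tau)\dd\tau$. Hence $|u|\leq|J|\,\|g\|_\infty$ and
\[
|\nabla_xu(x,t)|+\int_\R\frac{|u(x,t+h)-u(x,t)|}{|h|^{1+\alpha}}\dd h\lesssim\|g\|_\infty\int_J\frac{\dd\tau}{|t-\tau|^{\alpha}}\lesssim\|g\|_\infty|J|^{1-\alpha}.
\]
By Fubini's theorem, these absolutely convergent expressions for $\nabla_xu$ and $Du$ agree with the distributional derivatives.
\end{proof}

\begin{thm}\label{thm:loc}
If $f$ is regular and $\varphi\in C_c^\infty(\R^{n+1})$, then $P_s\ast(\varphi\,\Theta^sf)$ is regular.
\end{thm}

\begin{proof}
Take a bounded interval $J$ with $\supp\varphi\subset\R^n\times J$. By Lemmas \ref{lem:cut} and \ref{lem:pot}, it suffices to prove \eqref{eq:dec} for some bounded $g$ vanishing outside $\R^n\times J$.

Let $f_\varepsilon:=\rho_\varepsilon\ast f$, $0<\varepsilon<1$, be a standard mollification. The product rule, used as in \cite[Lemma 3.2]{He}, reads
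\[
\Theta^s(\varphi f_\varepsilon)=\varphi\,\Theta^sf_\varepsilon+g_\varepsilon,\qquad g_\varepsilon:=f_\varepsilon\,\Theta^s\varphi-I_s(\varphi,f_\varepsilon).
\]
Here $I_1(\varphi,f_\varepsilon):=2\nabla_x\varphi\cdot\nabla_xf_\varepsilon$ and, for $s<1$,
\[
I_s(\varphi,f_\varepsilon)(x,t):=c_{n,s}\int_{\R^n}\frac{(\varphi(x,t)-\varphi(y,t))(f_\varepsilon(x,t)-f_\varepsilon(y,t))}{|x-y|^{n+2s}}\dd y .
\]
The functions $g_\varepsilon$ vanish outside $\R^n\times J$, and we claim that they are uniformly bounded. On that strip $|f_\varepsilon|\lesssim1+|x|$, by Lemma \ref{lem:bdd} and \eqref{eq:lip}, while $|\Theta^s\varphi|\lesssim(1+|x|)^{-n-2s}$. Also $|\nabla_xf_\varepsilon|\lesssim1$. This bounds $I_1(\varphi,f_\varepsilon)$, and for $1/2<s<1$ it gives
\[
|I_s(\varphi,f_\varepsilon)|\lesssim\int_{\R^n}\frac{\min\{1,|z|\}\,|z|}{|z|^{n+2s}}\dd z<\infty .
\]
The claim follows. So, along some sequence $\varepsilon\to0$, the $g_\varepsilon$ converge weak-$\ast$ in $L^\infty$ to a bounded function $g$ vanishing outside the strip.

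Applying (F1) to the test function $\varphi f_\varepsilon$, and then \eqref{eq:moll}, we get
\[
P_s\ast\big(\varphi\,(\rho_\varepsilon\ast\Theta^sf)\big)=\varphi f_\varepsilon-P_s\ast g_\varepsilon .
\]
The distributions $\varphi\,(\rho_\varepsilon\ast\Theta^sf)$ are supported on $\supp\varphi$ and tend to $\varphi\,\Theta^sf$. Hence the left side tends to $P_s\ast(\varphi\,\Theta^sf)$ as a distribution. On the right, $\varphi f_\varepsilon\to\varphi f$ in $L^1$, and $P_s\ast g_\varepsilon\to P_s\ast g$ pointwise and boundedly, because $P_s(\ox-\cdot)$ has integral at most $|J|$ over the strip. This proves \eqref{eq:dec}.
\end{proof}

\section{Removable singularities}
\label{sec4}

The passage from localization to removability is the usual one, as in \cite{MPrT,He}.

\begin{thm}\label{thm:main}
For $s\in(1/2,1]$ and $E\subset\R^{n+1}$ compact, the removability of $E$ for Lipschitz $s$-caloric functions is equivalent to $\Gamma_{\Theta^s}(E)=0$.
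\end{thm}

\begin{proof}
Suppose that $E$ is removable. Let $T$ be admissible and put $f:=P_s\ast T$. For every test function $\rho$, \eqref{eq:moll} and (F1) give
\[
\rho\ast\Theta^sf=\Theta^s\big(P_s\ast(\rho\ast T)\big)=\rho\ast T .
\]
Thus $\Theta^sf=T$, which vanishes off $E$. Removability with $\Omega=\R^{n+1}$ forces $T=0$, and so $\Gamma_{\Theta^s}(E)=0$.

Conversely, suppose that $\Gamma_{\Theta^s}(E)=0$. Let $\Omega$ be open, let $f$ be regular with $\Theta^sf=0$ in $\Omega\setminus E$, and let $\varphi\in C_c^\infty(\Omega)$. The distribution $T:=\varphi\,\Theta^sf$ is supported on $E$. By Theorem \ref{thm:loc}, $\lambda T$ is admissible for some $\lambda>0$. Therefore
\[
|\langle\Theta^sf,\varphi\rangle|=|\langle T,1\rangle|\leq\lambda^{-1}\,\Gamma_{\Theta^s}(E)=0 .
\]
Since $\varphi$ was arbitrary, $\Theta^sf=0$ in $\Omega$.
\end{proof}

The two remarks below are not used in the proof. They show that the theorem also holds under broader readings of the definitions.

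\begin{rem}\label{rem:const}
To admit functions that grow like $|t|^\alpha$, one may weaken the exponent in \eqref{eq:tail} to $2+\alpha$ and define $Df$ modulo constants, by subtracting $f(0,\tau)|\tau|^{-1-\alpha}\chi_{|\tau|>1}$ from the integrand in \eqref{eq:D}. The same term is then subtracted in $e$, which stays bounded on $K_{N+1}$ because
\[
\bigg|\frac{f(x,\tau)}{|\tau-t|^{1+\alpha}}-\frac{f(0,\tau)}{|\tau|^{1+\alpha}}\bigg|\lesssim\frac1{|\tau|^{1+\alpha}}+\frac{|f(0,\tau)|}{|\tau|^{2+\alpha}},\qquad|\tau|\geq N+2 .
\]
No other step uses \eqref{eq:tail}, so the proof applies unchanged to this larger class.
\end{rem}

\begin{rem}
Nothing is lost in Definition \ref{def:cap} by taking $P_s\ast T$ to be a function satisfying \eqref{eq:tail}. Assume only that $T$ has compact support and $\nabla_xP_s\ast T\in L^\infty$. Let $u_\varepsilon:=P_s\ast(\rho_\varepsilon\ast T)$, and pick $a\in C_c^\infty(\R^n)$ with integral $1$, supported far from the spatial projection of $\supp T$. By (F1), uniformly in $t$ and $\varepsilon$,
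\[
\frac{\mathrm d}{\mathrm dt}\int u_\varepsilon(x,t)\,a(x)\dd x=-\int\big(u_\varepsilon(x,t)-u_\varepsilon(0,t)\big)(-\Delta)^sa(x)\dd x=O(1).
\]
All the $u_\varepsilon$ vanish before some fixed time, so $|u_\varepsilon|\lesssim1+|x|+|t|$. Hence $P_s\ast T$ is a locally bounded function that vanishes before that time. It is bounded for large $t$, because every derivative of $P_s$ is bounded on $\{t\geq1\}$.
\end{rem}

\begin{thebibliography}{HeMPr}

\bibitem[DDH]{DDH} M. Dindo\v{s}, L. Dyer and S. Hwang, \emph{Parabolic $L^p$ Dirichlet boundary value problem and VMO-type time-varying domains}, arXiv:1805.07270.

\bibitem[Fe]{Fe} W. Feller, \emph{An Introduction to Probability Theory and Its Applications, Vol.~II}, 2nd ed., Wiley, 1971.

\bibitem[He]{He} J. Hern\'andez, \emph{Removable singularities for Lipschitz fractional caloric functions in time varying domains}, arXiv:2412.18402.

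\bibitem[He2]{He2} J. Hern\'andez, \emph{The fractional Lipschitz caloric capacity of Cantor sets}, arXiv:2506.00712.

\bibitem[HeMPr]{HeMPr} J. Hern\'andez, J. Mateu and L. Prat, \emph{On fractional parabolic BMO and $\mathrm{Lip}_\alpha$ caloric capacities}, Math. Z. \textbf{312} (2026), article 21.

\bibitem[HoL]{HoL} S. Hofmann and J. L. Lewis, \emph{$L^2$ solvability and representation by caloric layer potentials in time-varying domains}, Ann. of Math. (2) \textbf{144} (1996), 349--420.

\bibitem[J]{J} S. Janson, \emph{On functions with conditions on the mean oscillation}, Ark. Mat. \textbf{14} (1976), 189--196.

\bibitem[La]{La} N. S. Landkof, \emph{Foundations of Modern Potential Theory}, Springer, 1972.

\bibitem[MaPr]{MaPr} \`A. Mart\'in-Ag\"uera and L. Prat, \emph{Fractional caloric capacities: equality and subadditivity}, arXiv:2612.16295.

\bibitem[MPrT]{MPrT} J. Mateu, L. Prat and X. Tolsa, \emph{Removable singularities for Lipschitz caloric functions in time varying domains}, Rev. Mat. Iberoam. \textbf{38} (2022), 547--588.

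\bibitem[NY]{NY} E. Nakai and K. Yabuta, \emph{Pointwise multipliers for functions of bounded mean oscillation}, J. Math. Soc. Japan \textbf{37} (1985), 207--218.

\end{thebibliography}

\end{document}
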